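# A short proof that B(H) has a nontrivial commutant in its ultrapower exactly for flat ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The commutant of $B(H)$ in its norm ultrapower is nontrivial if and only if the ultrafilter is flat. Sufficiency is due to Farah, Phillips and Steprāns, and necessity to Chetcuti and Zamora-Aviles. The known proof uses Farah's stratification of $B(H)$ in one direction and Kirchberg's theorem on the Calkin algebra in the other. We prove both directions from first principles, using neither result. Necessity follows by testing against two kinds of isometries, and sufficiency from one operator inequality.

## 1. The theorem and what is new

Let $\mathbb N=\{1,2,\dots\}$, let $H$ be a complex Hilbert space with orthonormal basis $(e_m)_{m\in\mathbb N}$, and let $\alpha$ be a nonprincipal ultrafilter on $\mathbb N$. The ultrapower $B(H)^\alpha$ is the C\*-algebra of bounded sequences $(a_n)$ in $B(H)$, modulo those with $\lim_\alpha\|a_n\|=0$. It contains $B(H)$ as the constant sequences. Put
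$$F_\alpha=B(H)'\cap B(H)^\alpha .$$
Thus $(a_n)$ represents an element of $F_\alpha$ exactly when $\lim_\alpha\|[a_n,b]\|=0$ for every $b\in B(H)$.

Call $s:\mathbb N\to[0,1]$ a *profile* if it is nonincreasing, $s(1)=1$, and $s(m)\to0$ as $m\to\infty$. Following [FPS, Definition 3.2], the ultrafilter $\alpha$ is *flat* if there are profiles $s_n$ such that
$$\lim_{n\to\alpha}\|s_n-s_n\circ f\|_\infty=0\qquad\text{for every strictly increasing } f:\mathbb N\to\mathbb N .$$
The equivalent formulation used in [CZ] is treated in §4.2.

**Theorem.** *For every nonprincipal ultrafilter $\alpha$ on $\mathbb N$, we have $F_\alpha\ne\mathbb C1$ if and only if $\alpha$ is flat.*

### Previous work

Kirchberg proved that the Calkin algebra has trivial commutant in its ultrapower [K, Corollary 2.21]. This implies
$$F_\alpha\subseteq\mathbb C1+K(H)^\alpha , \tag{K}$$
where $K(H)$ denotes the compact operators. He asked whether $F_\alpha=\mathbb C1$ [K, Question 2.22]. Farah, Phillips and Steprāns [FPS] showed that this holds for selective ultrafilters, that it fails for flat ones, and that flat ultrafilters exist in ZFC. They asked whether it fails only for flat ultrafilters. Chetcuti and Zamora-Aviles [CZ, §5.1] proved that this is so, completing the Theorem.

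The simplest earlier proof that I know of is the one in [FPS] and [CZ]. It runs as follows.

* **Necessity** [CZ]. Kirchberg's theorem reduces the problem to a sequence of finite-rank operators. Their tail norms give a first candidate for a witness of flatness. If this candidate fails, the failure yields a block decomposition of $H$ and a second candidate. The second is shown to work using an isometry that moves blocks of increasing dimensions into later blocks.
* **Sufficiency** [FPS, Theorem 4.1]. The diagonal operators with entries $s_n(m)$ are shown to commute asymptotically with block-diagonal operators. A stratification lemma ([F, Lemma 3.1], [FPS, Lemma 4.6]) then writes an arbitrary operator as a sum of two block-diagonal operators and a small compact one.

### What is new

The statement is known, and the contribution is the proof in §§2–3.

* **Necessity** needs no reduction to compact operators, no block decomposition and no second candidate. The key is to subtract from the $n$-th operator its own $n$-th diagonal entry. A single isometry then does the work of Kirchberg's theorem, and (K) comes out as a by-product.
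* **Sufficiency** needs no stratification and no commutator estimate. We prove the one-sided inequality $uau^*\le a$ for every unitary $u$. Equality follows by symmetry.

Beyond the basic properties of the operator order, we use two textbook facts: a self-adjoint operator $b$ has norm $\sup_{\|\xi\|=1}|\langle b\xi,\xi\rangle|$, and the unitaries span $B(H)$.

Several ingredients are inherited. Comparing tail norms by means of an isometry is an idea of [CZ], and the element used in §3 is that of [FPS]. The choice of disjointly supported vectors in §2 is a standard gliding hump. Taking convex combinations to obtain approximate commutation goes back to the quasicentral approximate units of [A] and [AP].

## 2. A nontrivial commutant implies flatness

Suppose $F_\alpha\ne\mathbb C1$. Since $F_\alpha$ is closed under adjoints, it contains a nonscalar self-adjoint element. Represent it by a bounded sequence of self-adjoint operators $a_n$. A bounded sequence of scalars represents a scalar, namely its limit along $\alpha$. So, after subtracting $\langle a_ne_n,e_n\rangle1$ from $a_n$ and rescaling, we may assume
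$$\langle a_ne_n,e_n\rangle=0\ \text{ for all } n,\qquad \lim_\alpha\|a_n\|=1. \tag{1}$$
If $v$ is an isometry, then $v^*a_nv-a_n=v^*[a_n,v]$. Hence, for every unit vector $\xi$,
$$|\langle a_nv\xi,v\xi\rangle-\langle a_n\xi,\xi\rangle|\le\|[a_n,v]\|. \tag{2}$$

Let $S_m$ be the set of unit vectors that are finite linear combinations of $e_m,e_{m+1},\dots$. Define
$$t_n(m)=\sup_{\xi\in S_m}|\langle a_n\xi,\xi\rangle|,\qquad r_n=\inf_m t_n(m).$$
The function $t_n$ is nonincreasing, starts at $t_n(1)=\|a_n\|$, and tends to $r_n$. We apply (2) twice.

First, let $f$ be strictly increasing. The isometry $v_f:e_m\mapsto e_{f(m)}$ maps $S_m$ into $S_{f(m)}\subseteq S_m$. So (2) gives
$$0\le t_n(m)-t_n(f(m))\le\|[a_n,v_f]\|\qquad\text{for all } m,n. \tag{3}$$

Second, for each $n$, every $S_m$ contains a vector $\xi$ with $|\langle a_n\xi,\xi\rangle|\ge r_n/2$. We can therefore choose finitely supported unit vectors $\xi_1,\xi_2,\dots$, each supported beyond the previous ones, with $|\langle a_n\xi_n,\xi_n\rangle|\ge r_n/2$. They are orthonormal, so $w:e_n\mapsto\xi_n$ defines an isometry. By (1), and by (2) with $v=w$ and $\xi=e_n$,
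$$0\le r_n\le2\|[a_n,w]\|,\qquad\text{so}\qquad\lim_\alpha r_n=0. \tag{4}$$

By (1) and (4), the set $A=\{n:\ t_n(1)-r_n>1/2\}$ belongs to $\alpha$. For $n\in A$ define the profile
$$s_n=\frac{t_n-r_n}{t_n(1)-r_n},$$
and for $n\notin A$ let $s_n$ be any profile. By (3), for every strictly increasing $f$ and every $n\in A$,
$$\|s_n-s_n\circ f\|_\infty\le2\|[a_n,v_f]\|.$$
The right side tends to $0$ along $\alpha$, so $\alpha$ is flat. ∎

## 3. Flatness implies a nontrivial commutant

Let the profiles $s_n$ witness that $\alpha$ is flat. Let $p_m$ be the projection onto $\operatorname{span}\{e_1,\dots,e_m\}$, and put
$$a_n=\sum_{m=1}^\infty c_{n,m}\,p_m,\qquad c_{n,m}=s_n(m)-s_n(m+1).$$
For each $n$ the coefficients are nonnegative and sum to $1$. So the series converges in norm, $0\le a_n\le1$, and $a_ne_j=s_n(j)e_j$. The spectrum of $a_n$ contains $0$ and $1$, so $\|a_n-\lambda1\|\ge1/2$ for every $\lambda\in\mathbb C$. Hence the element $a\in B(H)^\alpha$ represented by $(a_n)$ is not a scalar. We show that $a\in F_\alpha$.

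Fix a unitary $u\in B(H)$ and $\varepsilon>0$. For each $m$, the projection $q=up_mu^*$ has finite rank, so $p_kqp_k\to q$ in norm as $k\to\infty$. Since $p_kqp_k\le p_k$, we have $q\le p_k+\varepsilon1$ for all large $k$. Thus there is a strictly increasing $f$ with
$$up_mu^*\le p_{f(m)}+\varepsilon1\qquad\text{for all } m. \tag{5}$$

Put $\delta_n=\|s_n-s_n\circ f\|_\infty$. The operator $\sum_m c_{n,m}p_{f(m)}$ is diagonal. Its $j$-th entry is $s_n(i)$, where $i$ is least with $f(i)\ge j$, and
$$s_n(i)\le s_n(f(i))+\delta_n\le s_n(j)+\delta_n .$$
Averaging (5) with the weights $c_{n,m}$ therefore gives
$$ua_nu^*\ \le\ \sum_m c_{n,m}\,p_{f(m)}+\varepsilon1\ \le\ a_n+(\delta_n+\varepsilon)1 .$$
Since $\lim_\alpha\delta_n=0$ and $\varepsilon$ was arbitrary, $uau^*\le a$ in $B(H)^\alpha$.

This holds for every unitary. Applied to $u^*$ it gives $u^*au\le a$, that is, $a\le uau^*$. Hence $a$ commutes with every unitary of $B(H)$, and so $a\in F_\alpha$. ∎

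This completes the proof of the Theorem.

## 4. Complements

Nothing in this section is used above.

### 4.1. Kirchberg's inclusion

In §2 we have $t_n(m+1)=\|(1-p_m)a_n(1-p_m)\|$, and this compression differs from $a_n$ by an operator of finite rank. Hence $\operatorname{dist}(a_n,K(H))\le r_n$, which tends to $0$ along $\alpha$ by (4). So every self-adjoint element of $F_\alpha$ lies in $\mathbb C1+K(H)^\alpha$. This proves (K).

### 4.2. The definitions of flatness agree

In [FPS] one considers only those $f$ with $f(m)>m$ for all $m$. This makes no difference, since for a profile $s$, replacing $f$ by $f+1$ can only increase $\|s-s\circ f\|_\infty$.

The definition in [CZ] does not require monotonicity. For strictly increasing $g$, call the intervals $[g^k(1),g^{k+1}(1))$, $k\ge0$, the *blocks* of $g$. Let $\omega_g(x)$ be the supremum of $|x(i)-x(j)|$ over all $i,j$ in a common block, taken to be $0$ if the blocks are empty. That definition asks for a number $r>0$ and functions $x_n:\mathbb N\to[0,1]$ vanishing at infinity such that
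$$\|x_n\|_\infty\ge r\ \text{ for all } n,\qquad \lim_\alpha\omega_g(x_n)=0\ \text{ for all strictly increasing } g.$$
The equivalence with our definition is noted in [CZ, §3.3]. We include a proof.

A profile satisfies $\omega_g(s)\le\|s-s\circ g\|_\infty$, which gives one direction. Conversely, given $(x_n)$, put $y_n(m)=\max_{j\ge m}x_n(j)$. Then $s_n=y_n/y_n(1)$ is a profile.

Let $f$ be strictly increasing with $f(m)>m$ for all $m$. Let $g=f\circ f$, and let $h$ agree with $g$ except that $h(1)=f(1)$. Each interval $[m,f(m)]$ lies in some $[f^k(1),f^{k+2}(1))$, which is a block of $g$ if $k$ is even and of $h$ if $k$ is odd. If $y_n(m)>y_n(f(m))$, then $y_n(m)=x_n(j)$ for some $j\in[m,f(m))$, and so
$$y_n(m)-y_n(f(m))\le x_n(j)-x_n(f(m)).$$
Thus $\|s_n-s_n\circ f\|_\infty\le r^{-1}\max\{\omega_g(x_n),\omega_h(x_n)\}$, which tends to $0$ along $\alpha$.

### 4.3. The other triviality results of [CZ]

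Chetcuti and Zamora-Aviles also prove that $F_\alpha=\mathbb C1$ for two particular classes of ultrafilters. Both results follow quickly from the Theorem.

Recall that $\alpha$ is a *P-point* if every $x:\mathbb N\to\mathbb N$ is constant or finite-to-one on some set in $\alpha$. It has the *three functions property* if there is a map $\pi:\mathbb N\to\mathbb N$, the first coordinate of a bijection $\mathbb N\to\mathbb N^2$, such that every $x$ is, on some set in $\alpha$, constant, finite-to-one, or of the form $\bar x\circ\pi$ with $\bar x$ injective. Every P-point has this property.

**Corollary** ([CZ]). *If $\alpha$ has the three functions property, then $F_\alpha=\mathbb C1$.*

*Proof.* Otherwise there are profiles $s_n$ witnessing flatness. As in [CZ], we look at where they cross three levels. Put $x_0(n)=1$ and $x_i(n)=\max\{m:s_n(m)\ge2^{-i}\}$ for $i=1,2,3$.

Given any $g:\mathbb N\to\mathbb N$, choose a strictly increasing $f>g$. Whenever $\|s_n-s_n\circ f\|_\infty\le1/8$, we have $s_n(f(x_i(n)))\ge2^{-i-1}$ for $i=0,1,2$. Therefore
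$$x_{i+1}>g\circ x_i\ \text{ on a set in }\alpha\qquad(i=0,1,2;\ g\text{ arbitrary}). \tag{6}$$
Taking $g$ constant shows that neither $x_1$ nor $x_2$ is constant on a set in $\alpha$. If $x_i$, with $i\in\{1,2\}$, were finite-to-one on some $X\in\alpha$, then
$$g(m)=\max\bigl(\{1\}\cup\{x_{i+1}(n):n\in X,\ x_i(n)=m\}\bigr)$$
would violate (6). So, on some set in $\alpha$, both $x_1$ and $x_2$ are injective functions of $\pi$. On that set $x_2$ is a function of $x_1$, which again violates (6). ∎

The second class consists of the *quasi P-points* [CZ, Definition 1]. These are the $\alpha$ such that, for every decreasing base $(E_k)_{k\in\mathbb N}$ of a uniformity on $\mathbb N$, one of the following holds. Here $\Delta$ is the diagonal of $\mathbb N^2$.

1. There are $X\in\alpha$ and $k$ with $X^2\cap E_k\subseteq\Delta$.
2. For every $k$ there is $X\in\alpha$ with $X^2\subseteq E_k$.
3. For every $k$ and every decreasing sequence of sets $A_n\in\alpha$ with empty intersection, there is $X\in\alpha$ such that, for each $n$, all but finitely many points of $X$ are $E_k$-related to a point of $A_n$.

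It is shown in [CZ] that P-points are quasi P-points. In fact the converse holds, so the Corollary covers this class too.

**Proposition.** *Every quasi P-point is a P-point.*

*Proof.* Let $\alpha$ be a quasi P-point, and let $x:\mathbb N\to\mathbb N$ be constant on no set in $\alpha$. The sets
$$E_k=\Delta\cup\{(i,j):\ i,j\ge k,\ x(i)=x(j)\}$$
form a decreasing sequence of equivalence relations, and hence a base of a uniformity. Alternative 2 fails for $k=1$. Under alternative 1, $x$ is injective on $X\cap[k,\infty)\in\alpha$. Under alternative 3, take $k=1$ and $A_n=\{i:x(i)\ge n\}\in\alpha$. Each $A_n$ is a union of $E_1$-classes, so $X\setminus A_n$ is finite for every $n$. Thus $x$ is finite-to-one on $X$. ∎
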